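\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Gr}{\mathrm{Gr}}
\newcommand{\I}{\mathcal{I}}
\newcommand{\kk}{\mathbf{k}}
\newcommand{\pathto}{\rightsquigarrow}
\DeclareMathOperator{\var}{var}
\DeclareMathOperator{\wt}{wt}
\DeclareMathOperator{\Int}{int}
\DeclareMathOperator{\Span}{span}
\newcommand{\ovar}{\overline{\var}}

\begin{document}

\title[Sign variation in real Grassmannians]{Boundary measurement and sign variation in real Grassmannians}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Machacek enlarged the totally nonnegative Grassmannian in two ways and found the topology of both enlargements inside real projective space. We treat arbitrary Grassmannians. The $k$-planes in $\R^n$ whose vectors change sign at most $m$ times form a PL manifold, which we identify as the disk bundle of $n-m-1$ copies of the tautological bundle over $\Gr_{k,m+1}$. We decide when it is Cohen-Macaulay. For boundary measurement we prove the sharp bound on sign variation, and we show that with two sources the resulting space can fail to be a manifold or Cohen-Macaulay.
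\end{abstract}

\maketitle

\section{Introduction}

Postnikov's totally nonnegative Grassmannian~\cite{Pos} can be described without mentioning minors. It consists of the $k$-planes in $\R^n$ whose vectors change sign at most $k-1$ times~\cite{GK}, and also of the boundary measurements of directed networks on a disk. Machacek~\cite{Mac} relaxed each description. Allowing $m$ sign changes gives a space $\Gr^{\var\le m}_{k,n}$, whose Pl\"ucker coordinates had been studied by Karp~\cite{Karp}. Replacing the disk by a genus zero surface $S$ with $b$ boundary components, as in~\cite{GSV,FGM}, gives a space $\Gr^S_{k,n}$.

The topology of these spaces has been known in two nontrivial cases. For $m=k-1$, Galashin, Karp, and Lam proved that the space is a closed ball~\cite{GKL1} and that its positroid cells form a regular CW complex~\cite{GKL3}. For $k=1$, Machacek proved that $\Gr^{\var\le m}_{1,n}$ is a PL manifold which collapses to $\mathbb{RP}^m$, determined when it is Cohen-Macaulay, and showed that each $\Gr^S_{1,n}$ is one of these manifolds. Bergeron, Dermenjian, and Machacek~\cite{BDM} later partitioned the triangulations involved in the Cohen-Macaulay cases. The arguments for $k=1$ use the decomposition of projective space by sign vectors, and it is pointed out in~\cite{Mac} that no substitute is known for general $k$. In another direction, Whiting~\cite{Whi} described the measurements of rank two and three of networks running from one end of a cylinder to the other.

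We determine the PL homeomorphism type of $\Gr^{\var\le m}_{k,n}$ for all $k$, $m$, and $n$. In place of cells we use a flow by totally positive matrices. This idea is due to Galashin, Karp, and Lam~\cite{GKL1,GKL2}, who contracted the totally nonnegative part to a point (see also~\cite{BK}). Our flow contracts onto a union of Schubert varieties. We also choose it to be algebraic, which is what lets us draw conclusions in the PL category. The triangulations we obtain are not explicit.

Section~\ref{sec:def} recalls the two families and refines the first one by attaching to each plane a sequence of $k$ variation numbers. Section~\ref{sec:top} contains our main results. Theorem~\ref{thm:manifold} shows that every space defined by upper bounds on these numbers is a PL manifold and a regular neighborhood of a union of Schubert varieties. In particular $\Gr^{\var\le m}_{k,n}$ collapses to $\Gr_{k,m+1}$. Theorem~\ref{thm:bundle} identifies $\Gr^{\var\le m}_{k,n}$ with an explicit disk bundle, which goes beyond~\cite{Mac} even for $k=1$. Corollary~\ref{cor:CM} lists the Cohen-Macaulay cases over every field. Section~\ref{sec:net} asks how much of the one-source theory of networks survives. Theorem~\ref{thm:bound} gives the sharp bound $\min\{k-1+2(b-1),n-1\}$ on sign variation, and shows that for $k,b\ge2$ and large $n$ the two families differ. Theorem~\ref{thm:singular} shows that $\Gr^S_{2,6}$ is neither a manifold nor Cohen-Macaulay when $S$ is an annulus. We do not determine the homotopy type of $\Gr^S_{k,n}$ for $k,b\ge2$.

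\section{Two relaxations of total nonnegativity}\label{sec:def}

Throughout, $1\le k\le n-1$ and $[n]=\{1,\dots,n\}$. We order the set $\binom{[n]}{k}$ of $k$-element subsets by comparing their increasing enumerations entry by entry.

\subsection{Sign variation and the variation sequence}

Let $\Gr_{k,n}$ be the Grassmannian of $k$-planes in $\R^n$. A plane is \emph{totally nonnegative} (respectively \emph{totally positive}) if its Pl\"ucker coordinates can be scaled to be all nonnegative (respectively positive). For $v\in\R^n$, let $\var(v)$ be the number of sign changes left after deleting the zeros of $v$. Let $\ovar(v)$ be the largest number of sign changes obtainable by giving signs to the zeros. For a nonzero subspace $W$, we write $\var(W)$ and $\ovar(W)$ for the maxima over its nonzero vectors. For $k-1\le m\le n-1$, the \emph{bounded sign variation Grassmannian} of~\cite{Mac} is
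\[\Gr^{\var\le m}_{k,n}=\{V\in\Gr_{k,n}:\var(V)\le m\}.\]
We use the following standard facts.
\begin{enumerate}
\item[(V1)] The condition $\var(W)\le m$ is closed on each Grassmannian, and the condition $\ovar(W)\le m$ is open. This follows from the corresponding statements for unit vectors.
\item[(V2)] A totally positive $V\in\Gr_{k,n}$ has $\ovar(V)\le k-1$~\cite{GK}. Totally positive planes are dense among totally nonnegative ones~\cite{Pos}.
\item[(V3)] If all minors of an $n\times n$ matrix $g$ are positive, then $\ovar(gv)\le\var(v)$ for all $v\ne0$~\cite[Chapter 3]{Pin}. Such \emph{totally positive matrices} exist arbitrarily close to the identity (see Lemma~\ref{lem:flow}).
\end{enumerate}

The \emph{variation sequence} $\nu(V)$ of $V\in\Gr_{k,n}$ is given by
\[\nu_j(V)=1+\min\{\var(W):W\subseteq V,\ \dim W=j\},\qquad 1\le j\le k.\]

\begin{lemma}\label{lem:strict}
For every $V\in\Gr_{k,n}$ we have $1\le\nu_1(V)<\dots<\nu_k(V)\le n$.
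\end{lemma}
\begin{proof}
Let $W\subseteq V$ have dimension $j+1$ and put $r=\var(W)$. If $g$ is totally positive, then $gW$ contains a $j$-plane on which the first coordinate vanishes. Each nonzero $w$ in this $j$-plane has $\var(w)\le\ovar(w)-1\le r-1$ by (V3). Let $g$ tend to the identity and pass to a convergent subsequence of these $j$-planes. By (V1), the limit is a $j$-plane $W'\subseteq W$ with $\var(W')\le r-1$.
\end{proof}

So we may regard $\nu(V)$ as an element of $\binom{[n]}{k}$.

\begin{definition}
For a nonempty lower order ideal $\I\subseteq\binom{[n]}{k}$, put
\[\Gr^{\I}_{k,n}=\{V\in\Gr_{k,n}:\nu(V)\in\I\}.\]
\end{definition}

Since $\nu_k(V)=1+\var(V)$, the ideal $\I=\binom{[m+1]}{k}$ gives $\Gr^{\var\le m}_{k,n}$.

\subsection{Boundary measurement}

We follow~\cite[Section 2.2]{Mac}. Let $S$ be a compact surface of genus zero with $b\ge1$ boundary components, drawn in the plane. A \emph{network} $N$ is a finite directed graph embedded in $S$ with positive edge weights. It has $n$ vertices on $\partial S$, of which $k$ are nonisolated sources and the others are sinks of degree at most one. Its interior vertices are trivalent and are neither sources nor sinks.

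Choose $b-1$ disjoint cuts, avoiding the vertices and transverse to the edges, which open $S$ into a disk $T$. Each cut contributes two \emph{sides} to $\partial T$. A direction and a base point on $\partial T$, which we regard as part of $T$, number the boundary vertices by $[n]$. For a directed path $P:i\pathto j$, let $\wt(P)$ be the product of its edge weights. Let $r_P$ be the rotation number of the closed curve which follows $P$ and returns from $j$ to $i$ along $\partial T$ in the chosen direction. Let $s_{ij}$ be the number of sources strictly between $i$ and $j$.

The $k\times n$ matrix $B(N,T)$ has the identity matrix in its source columns. For a source $i$ and a sink $j$ its entry is
\[B_{ij}=\sum_{P:i\pathto j}(-1)^{s_{ij}+r_P+1}\wt(P).\]
This series is the expansion of a rational function, which is then evaluated at the weights. We identify $B(N,T)$ with its row span, and $\Gr^S_{k,n}$ is the set of all planes $B(N,T)$. When $S$ is a disk these are the totally nonnegative planes~\cite{Pos}.

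\section{Manifolds inside the real Grassmannian}\label{sec:top}

\subsection{Some semialgebraic and PL topology}

We view $\Gr_{k,n}$ as a compact real algebraic set by identifying a plane with the orthogonal projection onto it. We need four results from the literature.
\begin{enumerate}
\item[(T1)] Let $f$ be a continuous semialgebraic function on a compact semialgebraic set $Y$. Then there are a finite simplicial complex $K$ and a semialgebraic homeomorphism $h:\|K\|\to Y$ such that $f\circ h$ is affine on each simplex (Shiota~\cite{Shi}; see also~\cite[Theorem 4.5]{Cos}).
\item[(T2)] Polyhedra which are locally subanalytically homeomorphic, and in particular semialgebraically homeomorphic ones, are PL homeomorphic (Shiota and Yokoi~\cite{SY}).
\item[(T3)] Let $L$ be a full subcomplex of a triangulated closed PL manifold $K$. Form a derived subdivision $K'$ by choosing a new vertex in the interior of each simplex. The union of the closed simplices of $K'$ which meet $L$ is a \emph{regular neighborhood} of $L$. It is a PL manifold, possibly with boundary, of the same dimension as $K$, and it collapses to $L$~\cite[Chapter 3]{RS}.
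\item[(T4)] A triangulation of a compact space $Y$ is Cohen-Macaulay over a field $\kk$ if and only if $\tilde H_i(Y;\kk)=0$ and $H_i(Y,Y\setminus\{p\};\kk)=0$ for all $p\in Y$ and all $i<\dim Y$ (Munkres~\cite{Mun}).
\end{enumerate}
By (T1) and (T2), a compact semialgebraic set has a well-defined PL type, computed from any semialgebraic triangulation. All PL statements below refer to it. Applying (T2) to the standard affine charts shows that $\Gr_{k,n}$ is a closed PL manifold in this sense.

\subsection{The flow}

Identify $v\in\R^n$ with the polynomial $\sum_i v_it^{i-1}$. The polynomials
\[u_j=(1+t)^{n-j}(1-t)^{j-1},\qquad j\in[n],\]
form a basis. For $s>0$, define a linear map $g_s$ by $g_su_j=s^{j-1}u_j$. This gives a semialgebraic action of the multiplicative group $\R_{>0}$ on $\Gr_{k,n}$. Put
\[E_d=\Span(u_1,\dots,u_d),\qquad F_d=\Span(u_{d+1},\dots,u_n),\qquad V_I=\Span(u_i:i\in I).\]
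Each $V_I$ is fixed by the action.

\begin{lemma}\label{lem:flow}
For $0<s<1$ the matrix of $g_s$ in the standard basis is totally positive. Moreover $\nu(V_I)=I$ for all $I\in\binom{[n]}{k}$.
\end{lemma}
\begin{proof}
The operator $J=(n-1)t+(1-t^2)\frac{d}{dt}$ satisfies
\[Je_i=(n-i)e_{i+1}+(i-1)e_{i-1},\qquad Ju_j=(n+1-2j)u_j.\]
Hence $g_s$ is a positive multiple of $\exp(\tau J)$ with $\tau=-\frac12\log s>0$. Acting as a derivation on $\bigwedge^r\R^n$, the operator $J$ has nonnegative entries in the standard basis. Its $(A,A')$ entry is positive whenever $A'$ is obtained from $A$ by moving one element one step. These moves connect all $r$-element subsets, so the exponential has positive entries. Those entries are the $r\times r$ minors of $\exp(\tau J)$.

A nonzero $v\in F_d$ is divisible by $(1-t)^d$, so $\var(v)\ge d$ by Descartes' rule of signs. If $0\ne v\in E_d$, then $\tilde v(t)=v(-t)$ is divisible by $(1-t)^{n-d}$. Since $\var(v)+\var(\tilde v)\le n-1$, we get $\var(v)\le d-1$.

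Now let $I=\{i_1<\dots<i_k\}$. The $j$-plane $V_I\cap E_{i_j}$ shows that $\nu_j(V_I)\le i_j$. Every $j$-plane in $V_I$ contains a nonzero vector of $\Span(u_{i_j},\dots,u_{i_k})\subseteq F_{i_j-1}$, so $\nu_j(V_I)\ge i_j$.
\end{proof}

The Schubert cell $\Omega_I$ of the flag $E_\bullet$ consists of the planes with a basis $(w_i)_{i\in I}$ in which $w_i\in u_i+E_{i-1}$. These cells partition $\Gr_{k,n}$, and $g_sV\to V_I$ as $s\to\infty$ for $V\in\Omega_I$. Reversing the order of the basis shows that each orbit also converges to one of the $V_I$ as $s\to0$. For $\I\subseteq\binom{[n]}{k}$ we put $X_\I=\bigcup_{I\in\I}\Omega_I$. If $\I$ is a lower order ideal, this is a union of Schubert varieties. For $\I=\binom{[d]}{k}$ it is the Grassmannian of $k$-planes in $E_d$.

\begin{definition}
A nonempty closed semialgebraic set $Q\subseteq\Gr_{k,n}$ is \emph{trapping} if $g_sQ\subseteq\Int Q$ for all $0<s<1$. Its \emph{type} is $\{I:V_I\in Q\}$.
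\end{definition}

\begin{lemma}\label{lem:trap}
The space $\Gr^\I_{k,n}$ is trapping of type $\I$.
\end{lemma}
\begin{proof}
It is semialgebraic by the Tarski--Seidenberg theorem. By (V1) and the compactness of Grassmannians, each condition $\nu_j\le i$ is closed. So $\Gr^\I_{k,n}$ is closed.

Let $V\in\Gr^\I_{k,n}$ and $0<s<1$. For each $j$ choose a $j$-plane $W\subseteq V$ with $\var(W)=\nu_j(V)-1$. By (V3) and Lemma~\ref{lem:flow}, $\ovar(g_sW)\le\nu_j(V)-1$. Every $V'$ close to $g_sV$ contains a $j$-plane close to $g_sW$. Thus $\nu(V')\le\nu(V)$ by (V1), and $g_sV$ is an interior point. The type is given by Lemma~\ref{lem:flow}.
\end{proof}

\begin{lemma}\label{lem:rho}
Let $Q$ be trapping of type $\I$, and put
\[\rho(V)=\inf\{s>0:V\in g_sQ\}\in[0,\infty].\]
Then $\rho$ is continuous and semialgebraic, $\rho(g_sV)=s\rho(V)$, and $\{\rho\le s\}=g_sQ$ for $0<s<\infty$. Moreover $\{\rho=0\}=X_\I$, and the set $\{\rho=\infty\}$ depends only on $\I$.
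\end{lemma}
\begin{proof}
Semialgebraicity and homogeneity follow from the definition. For $s<s'$ we have $g_sQ\subseteq\Int g_{s'}Q$. So $\{\rho<s'\}=\bigcup_{s<s'}\Int g_sQ$ is open. Since $Q$ is closed, $\{\rho\le s\}=\bigcap_{s'>s}g_{s'}Q=g_sQ$ is closed. Hence $\rho$ is continuous.

A fixed point which lies in $Q$ lies in $\Int Q$. Now $\rho(V)=0$ if and only if $g_sV\in Q$ for all large $s$. This happens if and only if the fixed point $\lim_{s\to\infty}g_sV$ lies in $Q$, that is, $V\in X_\I$. Likewise $\rho(V)<\infty$ if and only if $g_sV\in Q$ for all small $s$, which happens if and only if the fixed point $\lim_{s\to0}g_sV$ lies in $Q$.
\end{proof}

\subsection{PL manifolds and homotopy type}

The use of a semialgebraic function to produce a regular neighborhood is standard; compare~\cite{Dur}. Here the flow carries a small neighborhood onto the whole space that we want to study.

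\begin{theorem}\label{thm:manifold}
For every nonempty lower order ideal $\I$, the space $\Gr^\I_{k,n}$ is a regular neighborhood of $X_\I$ in a semialgebraic triangulation of $\Gr_{k,n}$. In particular, for all $k-1\le m\le n-1$, the space $\Gr^{\var\le m}_{k,n}$ is a PL manifold of dimension $k(n-k)$, possibly with boundary, which collapses to a copy of $\Gr_{k,m+1}$.
\end{theorem}
\begin{proof}
Apply Lemma~\ref{lem:rho} to $Q=\Gr^\I_{k,n}$, and apply (T1) to $\min(\rho,1)$. We get a triangulation $h:\|K\|\to\Gr_{k,n}$ for which $f=\min(\rho,1)\circ h$ is affine on simplices. As $f\ge0$, its zero set is a full subcomplex $L$, and $h(\|L\|)=X_\I$.

Choose $0<\varepsilon<1$ smaller than every positive value of $f$ at a vertex. Call a simplex \emph{mixed} if it meets $L$ but does not belong to $L$. Form a derived subdivision $K'$ in which the new vertex of each mixed simplex lies on the level $f=\varepsilon$. A simplex of $K'$ corresponds to a chain of simplices of $K$. Such a chain cannot contain both a simplex of $L$ and a simplex disjoint from $L$. So the values of $f$ at its vertices either all lie in $\{0,\varepsilon\}$ or are all at least $\varepsilon$.

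It follows that $\{f\le\varepsilon\}$ is the union of the simplices of $K'$ of the first kind. These are exactly the faces of simplices meeting $L$, since a chain of mixed simplices can be extended downward by a vertex of $L$. Thus $\{f\le\varepsilon\}$ is a regular neighborhood of $L$. Its image under $h$ is $g_\varepsilon Q$, and $X_\I$ is invariant under the flow. Hence $g_{1/\varepsilon}\circ h$ is the required triangulation. The remaining claims follow from (T3).
\end{proof}

For $k=1$ this recovers~\cite[Theorems 3.4 and 3.6]{Mac}.

\subsection{Homeomorphism type}

\begin{lemma}\label{lem:unique}
If $Q$ and $Q'$ are trapping sets of the same type $\I$, then some semialgebraic homeomorphism of $\Gr_{k,n}$ carries $Q$ onto $Q'$ and fixes $X_\I$ pointwise.
\end{lemma}
\begin{proof}
Let $\rho$ and $\rho'$ be the functions given by Lemma~\ref{lem:rho}. They have the same zero set and are infinite on the same set. On the remaining open set $O$, the ratio $\lambda=\rho/\rho'$ is continuous and constant on orbits. Every orbit in $O$ meets the compact set $\{\rho=1\}$, so there is $\Lambda>1$ with $\Lambda^{-1}<\lambda<\Lambda$ on $O$.

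For $\Lambda^{-1}<a<\Lambda$, let $\psi_a$ be the increasing homeomorphism of $(0,\infty)$ which is the identity outside $[\Lambda^{-1},\Lambda]$, sends $1$ to $a$, and is affine on $[\Lambda^{-1},1]$ and $[1,\Lambda]$. Define
\[h(V)=g_{s(V)}V,\qquad s(V)=\psi_{\lambda(V)}(\rho(V))/\rho(V),\]
for $V\in O$, and $h(V)=V$ otherwise. The map $h$ is semialgebraic. It is continuous on $O$ and is the identity outside the compact subset $\{\Lambda^{-1}\le\rho\le\Lambda\}$ of $O$, so it is continuous everywhere.

On each orbit in $O$ the function $\rho$ is a coordinate, and in this coordinate $h$ is $\psi_\lambda$. So $h$ is bijective, hence a homeomorphism. On such an orbit $Q$ is given by $\rho\le1$ and $Q'$ by $\rho\le\lambda$. Outside $O$ the two sets agree. Therefore $h(Q)=Q'$.
\end{proof}

\begin{theorem}\label{thm:bundle}
Let $k-1\le m\le n-1$. There is a semialgebraic homeomorphism of $\Gr_{k,n}$ which carries $\Gr^{\var\le m}_{k,n}$ onto
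\[D=\{V\in\Gr_{k,n}:v_1^2+\dots+v_{m+1}^2\ge v_{m+2}^2+\dots+v_n^2\text{ for all }v\in V\}.\]
Consequently $\Gr^{\var\le m}_{k,n}$ is PL homeomorphic to the closed disk bundle of $\gamma^{\oplus(n-m-1)}$, where $\gamma$ is the tautological bundle over $\Gr_{k,m+1}$.
\end{theorem}
\begin{proof}
Put $d=m+1$ and $q(\sum a_ju_j)=\sum_{j\le d}a_j^2-\sum_{j>d}a_j^2$. Let $Q'$ be the closed semialgebraic set of planes on which $q\ge0$. Suppose $v=\sum a_ju_j\ne0$ and $q(v)\ge0$. Then $A=\sum_{j\le d}a_j^2$ is positive, and for $0<s<1$
\[q(g_sv)\ge s^{2d-2}A-s^{2d}A>0.\]
Positive definiteness is an open condition on planes, so $Q'$ is trapping. Its type is $\binom{[d]}{k}$. Lemmas~\ref{lem:trap} and~\ref{lem:unique} carry $\Gr^{\var\le m}_{k,n}$ onto $Q'$, and the linear map $u_j\mapsto e_j$ carries $Q'$ onto $D$.

A plane in $D$ projects injectively to the first $d$ coordinates. So the planes in $D$ are exactly the graphs of linear maps $W\to\R^{n-d}$ of operator norm at most $1$, where $W\in\Gr_{k,d}$. This identifies $D$ with the unit ball bundle of $\operatorname{Hom}(\gamma,\R^{n-d})\cong\gamma^{\oplus(n-d)}$ for the operator norm. Radial rescaling in the fibers is a semialgebraic homeomorphism onto the Euclidean disk bundle. Now apply (T2).
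\end{proof}

For $m<n-1$, the boundary of $\Gr^{\var\le m}_{k,n}$ is therefore the corresponding sphere bundle. For $m=k-1$ the base is a point and we recover the ball of~\cite{GKL1}. For $k=1$ we obtain $(S^m\times\mathbb{B}^{n-m-1})/\{\pm1\}$, where $\mathbb{B}^{n-m-1}$ is a closed ball.

\subsection{Cohen-Macaulayness}

All torsion in the integral homology of a real Grassmannian has order two~\cite{Ehr}. Hence, over any field of characteristic other than $2$, the Poincar\'e polynomial of $\Gr_{k,k+\ell}$ is the rational one~\cite[Theorem 5.1]{CK}. In terms of Gaussian binomial coefficients it is
\begin{equation}\label{eq:poincare}
\begin{bmatrix}\lfloor k/2\rfloor+\lfloor\ell/2\rfloor\\ \lfloor k/2\rfloor\end{bmatrix}_{t^4}\cdot
\begin{cases}1+t^{k+\ell-1}&\text{if $k$ and $\ell$ are odd,}\\ 1&\text{otherwise.}\end{cases}
\end{equation}

\begin{corollary}\label{cor:CM}
Let $\kk$ be a field of characteristic other than $2$. A triangulation of $\Gr^{\var\le m}_{k,n}$ is Cohen-Macaulay over $\kk$ if and only if one of the following holds:
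\begin{enumerate}
\item[(i)] $m=k-1$;
\item[(ii)] $m$ is even and $k\in\{1,m\}$;
\item[(iii)] $m=n-1$, and either $k\in\{1,n-1\}$ or $(k,n)=(2,4)$.
\end{enumerate}
In characteristic $2$ it is Cohen-Macaulay if and only if $m=k-1$ or $n=2$.
\end{corollary}
\begin{proof}
Put $\ell=m+1-k$. By Theorem~\ref{thm:manifold} the local conditions in (T4) hold. The remaining condition is that the reduced homology of $\Gr_{k,k+\ell}$ vanish in degrees below $k(n-k)$.

If $m<n-1$, then $k\ell<k(n-k)$, so we need~\eqref{eq:poincare} to equal $1$. This means that $\ell=0$, or that one of $k,\ell$ is $1$ and the other is even. These are cases (i) and (ii). If $m=n-1$, then projective spaces satisfy the condition. When $k,\ell\ge2$ there is homology in degree $4$, so the condition forces $k=\ell=2$, and then~\eqref{eq:poincare} is $1+t^4$. This gives (iii).

In characteristic $2$ we have $H_1(\Gr_{k,k+\ell};\kk)\ne0$ whenever $\ell\ge1$. So the condition holds exactly when $\ell=0$ or $k(n-k)=1$.
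\end{proof}

\section{Networks with several sources}\label{sec:net}

We study a network on $S$ by cutting it open to a network on a disk. Fix $N$ and $T$. Widen the cuts to thin slits and round the corners, so that $T$ is a smooth disk in the plane. We may assume that edges meet $\partial T$ at right angles and cross the slits straight. After a reflection, $\partial T$ runs counterclockwise. We place the base point on $\partial S$ just before vertex $1$. Let $\theta$ be the tangent angle of $\partial T$, chosen continuously starting from the base point.

Suppose that edges cross the cuts $c$ times in all. At each crossing an edge leaves $T$ at a \emph{new sink} $p$ and comes back at a \emph{new source} $p'$. This gives a network $N'$ on the disk $T$ with $k+c$ sources and $n+2c$ boundary vertices. We give the pieces of each edge positive weights whose product is the weight of that edge. For a path $P:i\pathto j$ in $N$ or $N'$ with total turning angle $\tau(P)$, and for a crossing $(p,p')$, put
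\[\omega(P)=\frac{\tau(P)-\pi+\theta(i)-\theta(j)}{2\pi},\qquad \eta_p=\frac{\pi+\theta(p)-\theta(p')}{2\pi}.\]
Let $\sigma(i)$ count the sources strictly before $i$ in the network under consideration.

\begin{lemma}\label{lem:signs}
In both $N$ and $N'$, the number $\omega(P)$ is an integer and the sign attached to $P:i\pathto j$ is $(-1)^{\sigma(i)+\sigma(j)+\omega(P)}$. For a path in $N$, the number $\omega(P)$ is the sum of the values of $\omega$ on its pieces and of $\eta$ on its crossings. The $\eta_p$ are integers. For two crossings of one cut, they have the same parity if and only if the crossings have the same direction.
\end{lemma}
\begin{proof}
Let $\delta$ be $1$ if $i<j$ and $0$ otherwise. The closed curve associated with $P$ makes left turns through $\pi/2$ at $i$ and at $j$. Along $\partial T$ it turns through $\theta(i)-\theta(j)+2\pi\delta$. So $r_P=\omega(P)+1+\delta$. Also $s_{ij}\equiv\sigma(i)+\sigma(j)+\delta\pmod2$. This proves the first claim. The second follows from the additivity of $\tau$.

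The tangents at opposite points of a slit are antiparallel. So the difference of their angles is an odd multiple of $\pi$, which by continuity is constant along the slit. Hence the values of $\eta$ are integers, they agree for crossings in the same direction, and they sum to $1$ for crossings in opposite directions.
\end{proof}

We extend vectors $v\in\R^n$ by $v_{j+n}=(-1)^{k-1}v_j$. A vector without zeros has a \emph{change at} $j\in\mathbb{Z}/n$ if $v_jv_{j+1}<0$. A \emph{filling} of $v$ is a vector obtained by replacing its zeros with nonzero numbers.

\begin{lemma}\label{lem:cut}
There is a set $G\subseteq\mathbb{Z}/n$ with $|G|\le2(b-1)$ such that $B(N,T)$ is a limit of planes $U$ whose nonzero vectors $v$ satisfy the following.
\begin{enumerate}
\item[(a)] We have $\var(v)\le k-1+2(b-1)$.
\item[(b)] Every filling of $v$ has at most $k+b-2$ changes outside $G$.
\item[(c)] If $v_i=0$ and $i-1,i\in G$, then the bound in (b) improves to $k+b-3$.
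\end{enumerate}
\end{lemma}
\begin{proof}
Let $G$ be the set of $j$ such that a new vertex lies on the arc of $\partial T$ from $j$ to $j+1$. Each side of a cut lies in one such arc, so $|G|\le2(b-1)$.

\emph{Gluing.} In each of the two networks we use the coordinates $z_a=(-1)^{\sigma(a)}v_a$. By Lemma~\ref{lem:signs}, the plane $B(N,T)$ is given by $z_{\rm sinks}=z_{\rm sources}M$, where $M_{ij}=\sum_P(-1)^{\omega(P)}\wt(P)$. Let $M'$ be the corresponding matrix for $N'$. Write its blocks as $M'_{00},M'_{01},M'_{10},M'_{11}$, where $0$ refers to old vertices and $1$ to new ones, and index the new vertices by the crossings. Let $H$ be the diagonal matrix with entries $(-1)^{\eta_p}$. Sorting paths by their number of crossings gives
\begin{equation}\label{eq:glue}
M=M'_{00}+M'_{01}H(\mathrm{Id}-M'_{11}H)^{-1}M'_{10}.
\end{equation}
This holds for power series in the weights of $N'$, and hence for rational functions.

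The determinant of $\mathrm{Id}-M'_{11}H$ has constant term $1$, so a small change of the weights makes it nonzero. The plane of $N'$ is totally nonnegative. By (V2), a further small change of $M'$ makes it a totally positive plane $U'\in\Gr_{k+c,n+2c}$. Let $U$ be the $k$-plane obtained from this perturbed $M'$ by~\eqref{eq:glue}. These planes $U$ approximate $B(N,T)$.

Take a nonzero vector of $U$, and let $z_0$ be its $z$-coordinates at the old sources. Put the values $z_0M'_{01}H(\mathrm{Id}-M'_{11}H)^{-1}$ at the new sources. The resulting vector of $U'$ has the same $z$-coordinates as the given vector at all old vertices, and it satisfies
\begin{equation}\label{eq:match}
z_{p'}=(-1)^{\eta_p}z_p
\end{equation}
at each crossing. Fill the zeros at new vertices so that~\eqref{eq:match} still holds. Fill the zeros at old vertices arbitrarily.

\emph{Changes.} Consider any list of vertices in their order on $\partial T$, containing $\kappa$ sources. Call a cyclically consecutive pair $(a,a^+)$ a \emph{change} if $\chi_az_az_{a^+}<0$. Here $\chi_a$ is $-1$ for a source and $1$ for a sink, with an extra factor $-1$ if $a$ is last in the list. In the $v$-coordinates of that list, these are the sign changes of the sequence with $(-1)^{\kappa-1}$ times its first entry appended. So their number is congruent to $\kappa-1$ modulo $2$. For the list of old vertices they are the changes defined before the lemma. For the full list, (V2) and parity show that there are at most $k+c-1$ changes.

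Now take a cut with $e\ge1$ crossings. Its vertices occur as $a_1,\dots,a_e$ on one side and $a'_e,\dots,a'_1$ on the other, with $a_r$ opposite $a'_r$. Exactly one of $a_r,a'_r$ is a source, so $\chi_{a'_r}=-\chi_{a_r}$ when the extra factor is ignored. By~\eqref{eq:match} and Lemma~\ref{lem:signs}, the sign of $\chi_{a_r}z_{a_r}z_{a'_r}$ does not depend on $r$. Therefore
\[(\chi_{a_r}z_{a_r}z_{a_{r+1}})(\chi_{a'_{r+1}}z_{a'_{r+1}}z_{a'_r})<0\qquad(1\le r<e).\]
So exactly $e-1$ changes occur within the two sides of this cut.

\emph{Counting.} At most $b-1$ cuts are crossed. So the number of changes which do not lie within a side of a cut is at most $k+c-1-\sum(e-1)\le k+b-2$. These include all changes outside $G$, which proves (b). In the situation of (c), the vertex $i$ is followed by a new vertex. We can choose the sign of $z_i$ to make that pair a change, and the choice does not affect changes outside $G$. This proves (c).

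Finally, delete the new vertices one cut at a time. Deleting both sides of a cut destroys at least $e-1$ changes and creates at most two new consecutive pairs. The number of changes thus drops by at least $e-3$. The number of sources drops by $e$, so by parity the drop is at least $e-2$. The list of old vertices therefore has at most $k+c-1-\sum(e-2)\le k-1+2(b-1)$ changes, which proves (a).
\end{proof}

\begin{theorem}\label{thm:bound}
Let $m=\min\{k-1+2(b-1),\,n-1\}$. Then
\[\Gr^S_{k,n}\subseteq\Gr^{\var\le m}_{k,n},\]
and $m$ cannot be lowered. If $k,b\ge2$ and $n\ge3k+6b-8$, then the inclusion is strict, so $\Gr^S_{k,n}$ is not a bounded sign variation Grassmannian.
\end{theorem}
\begin{proof}
The inclusion follows from Lemma~\ref{lem:cut}(a) and (V1).

By~\cite[Lemma 4.4]{Mac}, some one-source network on $S$ measures a vector $v\in\R^{n-k+1}$ with $\var(v)=\min\{2(b-1),n-k\}$. Directly after its last boundary vertex add $k-1$ sources, each with one edge into a new interior vertex carrying a loop. The resulting plane is $\R v\oplus\R^{k-1}$. It contains a vector with $\var(v)+k-1=m$ sign changes.

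For the last claim, we have $m=k+2b-3$ and $n\ge3m+1$. Let $f$ be a polynomial of degree $m$ with $m$ distinct real roots. For small $\delta>0$, the polynomials $f-\delta$, $f$, and $f+\delta$ have $3m$ distinct real roots in all. Choose $t_1<\dots<t_n$ so that these roots lie in different intervals $(t_j,t_{j+1})$. Take a $k$-dimensional space of polynomials of degree at most $m$ containing $1$ and $f$, and let $V\subseteq\R^n$ be its image under evaluation at $t_1,\dots,t_n$. Then $V\in\Gr^{\var\le m}_{k,n}$.

The plane $V$ contains three vectors without zeros, each having changes at $m$ indices, with the three sets of indices pairwise disjoint. The same holds for every plane near $V$. If $V=B(N,T)$, then Lemma~\ref{lem:cut}(b) puts at least $m-(k+b-2)=b-1$ indices of each set in $G$. This contradicts $|G|\le2(b-1)$.
\end{proof}

One might still hope that $\Gr^S_{k,n}$ is always a Cohen-Macaulay manifold, as it is for $k=1$ in characteristic other than $2$. To disprove this we describe one such space completely near a point.

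From now on $S$ is an annulus, $k=2$, and $n=6$. Let $\mathcal O\subseteq\Gr_{2,6}$ be the open set of row spans of matrices with columns
\[a_i=R_i(\cos\varphi_i,\sin\varphi_i)^{\mathsf T},\qquad \varphi_i=(i-1)\frac{\pi}{2}+\epsilon_i,\]
where $R_1=R_2=1$ and $\epsilon_1=\epsilon_2=0$, while $R_i>0$ and $|\epsilon_i|<\pi/8$ for $3\le i\le6$. These eight parameters are coordinates on $\mathcal O$. Extending $R_i$ and $\epsilon_i$ with period $6$ gives $a_{i+6}=-a_i$. On $\mathcal O$ we have $\det(a_i,a_{i+1})>0$, and $\det(a_i,a_{i+2})$ has the sign of $\epsilon_i-\epsilon_{i+2}$. For $j=1,2,3$ define the cone
\[C_j=\{\epsilon_j\ge\epsilon_{j+2},\ \epsilon_{j+3}\ge\epsilon_{j+5}\}\subseteq\R^4.\]

\begin{lemma}\label{lem:local}
A plane in $\mathcal O$ belongs to $\Gr^S_{2,6}$ if and only if $(\epsilon_3,\dots,\epsilon_6)\in C_1\cup C_2\cup C_3$.
\end{lemma}
\begin{proof}
\emph{Necessity.} The cones are closed, so it suffices to treat a plane $U\in\mathcal O$ satisfying the conclusions of Lemma~\ref{lem:cut}. Here $|G|\le2$, and the bounds in (b) and (c) are $2$ and $1$. For every angle $\vartheta$, the vector with entries $v_i=R_i\sin(\varphi_i-\vartheta)$ lies in $U$. For $\vartheta=\pi/4$ it has changes at $1,3,5$, and for $\vartheta=3\pi/4$ it has changes at $2,4,6$. So $G$ consists of one odd and one even index.

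Suppose $G=\{i-1,i\}$, and take $\vartheta=\varphi_i$. Then $v_i=0$, while $v_{i+1},v_{i+3},v_{i+5}$ alternate in sign. This gives two changes outside $G$, contrary to (c).

Hence $G=\{j-1,j+2\}$ for some $j\in\{1,2,3\}$. If $\epsilon_j<\epsilon_{j+2}$, choose $\varphi_j<\vartheta<\varphi_{j+2}-\pi$. Then $v_j,v_{j+1},v_{j+2}$ have signs $-,+,-$, and $v_{j+3},v_{j+5}$ have signs $-,+$. This gives three changes outside $G$, contrary to (b). So $\epsilon_j\ge\epsilon_{j+2}$. The same argument with $j+3$ in place of $j$ gives $\epsilon_{j+3}\ge\epsilon_{j+5}$.

\emph{Sufficiency.} Moving the base point past vertex $1$ leaves each $r_P$ unchanged. It changes $s_{ij}$ only for pairs involving that vertex, and then replaces $s_{ij}$ by $k-1-s_{ij}$. So it replaces the columns $(a_1,\dots,a_6)$ by $(a_2,\dots,a_6,-a_1)$, up to row operations. It is therefore enough to realize every matrix with $a_1,a_2$ the standard basis and
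\[\det(a_4,a_5)>0,\qquad a_3=\beta a_2-\alpha a_1,\qquad a_6=\beta'a_5-\alpha'a_4,\]
where $\alpha,\alpha'>0$ and $\beta,\beta'\ge0$. Indeed, a plane with parameters in $C_j$ has this form once its columns are listed starting from $a_j$.

Draw $T$ as a rectangle whose vertical edges are the sides of the cut. Put $1,2,3$ from left to right on the top and $4,5,6$ from right to left on the bottom. The sources are $1$ and $2$, and our network will be acyclic. By Whitney's formula~\cite{Whitney}, $r_P+1$ has the parity of the number of double points of the closed curve associated with $P$. The return arc from $3$ contains both sides of the cut, so $r_P+1$ is even for paths ending at $3$. The return arc from $4$, $5$, or $6$ contains one side, so for paths ending there $r_P+1$ has the parity of the number of times $P$ crosses the cut. Also $s_{1j}=1$ and $s_{2j}=0$ for $j\ge3$.

Run a left wire from $1$ down to $5$ and a right wire from $2$ down to $4$. Near the top, feed sink $3$ by merging a branch from the right wire with a branch from the left wire which crosses the cut. With suitable weights this gives the column $\beta a_2-\alpha a_1$. If $\beta=0$, omit the first branch.

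For paths continuing to the bottom, the two wires start out carrying the columns $-a_1$ and $a_2$. An edge from one wire to the other adds a multiple of one carried column to the other. The multiple is positive if the edge stays inside the rectangle, and negative if it goes around through the cut. Weights on the wires rescale the columns by positive numbers. These operations generate all $2\times2$ matrices of positive determinant. Since $\det(a_2,-a_1)>0$, we can arrange that the right and left wires end up carrying $a_4$ and $a_5$.

Below all these edges, feed sink $6$ by merging a branch from the left wire with a branch from the right wire which crosses the cut. Omit the first branch if $\beta'=0$. This gives the column $\beta'a_5-\alpha'a_4$.
\end{proof}

\begin{theorem}\label{thm:singular}
If $S$ is an annulus, then $\Gr^S_{2,6}$ is not a topological manifold, with or without boundary. It has no Cohen-Macaulay triangulation over any field.
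\end{theorem}
\begin{proof}
Put $Y=\Gr^S_{2,6}$ and $C=C_1\cup C_2\cup C_3$. Let $V_0\in\mathcal O$ be the point with all $R_i=1$ and all $\epsilon_i=0$. By Lemma~\ref{lem:local}, near $V_0$ the space $Y$ is homeomorphic to $\R^4\times C$ near the origin.

Any two of the cones $C_j$ are defined by four independent linear inequalities. So each $C_j$ and each pairwise intersection meets the unit sphere in a nonempty contractible set. On the triple intersection we have $\epsilon_1\ge\epsilon_3\ge\epsilon_5\ge\epsilon_1$ and $\epsilon_2\ge\epsilon_4\ge\epsilon_6\ge\epsilon_2$, so it is $\{0\}$. By the nerve theorem, $C\setminus\{0\}$ is homotopy equivalent to a circle. Hence, for every field $\kk$,
\[H_6(Y,Y\setminus\{V_0\};\kk)\cong H_2(C,C\setminus\{0\};\kk)\cong\kk.\]
Every neighborhood of $V_0$ in $Y$ contains a nonempty open subset of the $8$-dimensional manifold $\Gr_{2,6}$. So if $Y$ were a manifold, it would have dimension $8$ at $V_0$ and this group would vanish. The same group rules out a Cohen-Macaulay triangulation, by (T4).
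\end{proof}

\begin{thebibliography}{GKL22b}

\bibitem[BDM20]{BDM} N. Bergeron, A. Dermenjian, and J. Machacek, \emph{Sign variation and descents}, arXiv:2008.03794.

\bibitem[BK21]{BK} A. M. Bloch and S. N. Karp, \emph{Gradient flows, adjoint orbits, and the topology of totally nonnegative flag varieties}, arXiv:2109.04558.

\bibitem[CK13]{CK} L. Casian and Y. Kodama, \emph{On the cohomology of real Grassmann manifolds}, arXiv:1309.5520.

\bibitem[Cos00]{Cos} M. Coste, \emph{An introduction to o-minimal geometry}, Istituti Editoriali e Poligrafici Internazionali, Pisa, 2000.

\bibitem[Dur83]{Dur} A. H. Durfee, \emph{Neighborhoods of algebraic sets}, Trans. Amer. Math. Soc. 276 (1983), 517--530.

\bibitem[Ehr37]{Ehr} C. Ehresmann, \emph{Sur la topologie de certaines vari\'et\'es alg\'ebriques r\'eelles}, J. Math. Pures Appl. 16 (1937), 69--100.

\bibitem[FGM14]{FGM} S. Franco, D. Galloni, and A. Mariotti, \emph{The geometry of on-shell diagrams}, J. High Energy Phys. 2014, no. 8, 038.

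\bibitem[GKL19]{GKL2} P. Galashin, S. N. Karp, and T. Lam, \emph{The totally nonnegative part of $G/P$ is a ball}, Adv. Math. 351 (2019), 614--620.

\bibitem[GKL22a]{GKL1} P. Galashin, S. N. Karp, and T. Lam, \emph{The totally nonnegative Grassmannian is a ball}, Adv. Math. 397 (2022), 108123.

\bibitem[GKL22b]{GKL3} P. Galashin, S. N. Karp, and T. Lam, \emph{Regularity theorem for totally nonnegative flag varieties}, J. Amer. Math. Soc. 35 (2022), 513--579.

\bibitem[GK02]{GK} F. R. Gantmacher and M. G. Krein, \emph{Oscillation matrices and kernels and small vibrations of mechanical systems}, AMS Chelsea, 2002.

\bibitem[GSV12]{GSV} M. Gekhtman, M. Shapiro, and A. Vainshtein, \emph{Poisson geometry of directed networks in an annulus}, J. Eur. Math. Soc. 14 (2012), 541--570.

\bibitem[Kar17]{Karp} S. N. Karp, \emph{Sign variation, the Grassmannian, and total positivity}, J. Combin. Theory Ser. A 145 (2017), 308--339.

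\bibitem[Mac22]{Mac} J. Machacek, \emph{Boundary measurement and sign variation in real projective space}, Ann. Inst. Henri Poincar\'e D 9 (2022), 543--565. Numbering as in arXiv:1909.04640.

\bibitem[Mun84]{Mun} J. R. Munkres, \emph{Topological results in combinatorics}, Michigan Math. J. 31 (1984), 113--128.

\bibitem[Pin10]{Pin} A. Pinkus, \emph{Totally positive matrices}, Cambridge University Press, 2010.

\bibitem[Pos06]{Pos} A. Postnikov, \emph{Total positivity, Grassmannians, and networks}, arXiv:math/0609764.

\bibitem[RS72]{RS} C. P. Rourke and B. J. Sanderson, \emph{Introduction to piecewise-linear topology}, Springer, 1972.

\bibitem[Shi97]{Shi} M. Shiota, \emph{Geometry of subanalytic and semialgebraic sets}, Birkh\"auser, 1997.

\bibitem[SY84]{SY} M. Shiota and M. Yokoi, \emph{Triangulations of subanalytic sets and locally subanalytic manifolds}, Trans. Amer. Math. Soc. 286 (1984), 727--750.

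\bibitem[Whi25]{Whi} D. Whiting, \emph{Boundary measurements of positive networks on a cylinder of maximal rank 2 and 3}, arXiv:2503.19275.

\bibitem[Whi37]{Whitney} H. Whitney, \emph{On regular closed curves in the plane}, Compositio Math. 4 (1937), 276--284.

\end{thebibliography}

\end{document}
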